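# Ring and minimum-cut protocols for distilling GHZ states from noisy Bell pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distributed quantum computers need high-fidelity Greenberger–Horne–Zeilinger (GHZ) states, but their links supply noisy Bell pairs. We prove that $\Theta(n\log(n/\delta))$ isotropic pairs are necessary and sufficient to herald an $n$-party GHZ state with infidelity $\delta$. Our protocols use checks that span the network, so that each pair protects both of its endpoints. Asymptotically they need fewer pairs, by a factor $2(n-1)/n$, than distillation with the best known codes followed by fusion. Their infidelity decreases exponentially in the number of pairs, which we show is impossible in the search space of the dynamic programs of de Bone *et al.* For eight parties and 80 pairs of fidelity 0.9, an explicit protocol lowers the infidelity from their $4.35\times10^{-4}$ to at most $8.3\times10^{-6}$. On an arbitrary network we obtain an infidelity set by a weighted minimum cut. For isotropic qudit links of fidelity at most $1/2$, this is optimal among all LOCC protocols up to a factor that depends only on $n$.

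## I. Introduction

A networked quantum computer consists of small processors joined by entangled links. To measure an error-correction check that involves several processors, it consumes a GHZ state shared between them [1]. This state has to be assembled from Bell pairs, which are noisy and slow to generate. The number of pairs needed for a given quality is therefore a basic cost of the architecture.

De Bone, Ouyang, Goodenough and Elkouss [2] studied this cost in the following setting. There are $n$ parties, who may place $k$ isotropic pairs of fidelity $F$ wherever they wish. Local operations are perfect, and failed attempts are discarded. Their heuristic dynamic programs search over combinations of fusions and non-local stabilizer measurements. They report a GHZ fidelity of $0.999565$ for $(n,k,F)=(8,80,0.9)$, and a cost that grows roughly linearly in $n$ for $n\le 8$.

Our aim is to give better protocols for this problem, with guarantees for all $n$ and $k$. Let $k(n,\delta)$ be the least number of pairs that gives infidelity at most $\delta\le1/4$. With logarithms in base two, our main result is

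$$
\frac n2\,\frac{\log\frac{n}{6\delta}}{\log\frac{F}{1-F}}\;\le\;k(n,\delta)\;\le\;\frac n2\,\frac{\log\frac n\delta+O_F(\log\log\frac n\delta)}{E(F)}. \tag{1}
$$

Here $E(F)$, defined in Eq. (3), is the best error exponent that we know of for distilling one Bell pair between *two* parties. It comes from the error-detecting codes of Ashikhmin, Barg, Knill and Litsyn [3]. A GHZ state thus costs $n/2$ such distillations, although it takes $n-1$ perfect pairs to build one. The lower bound holds for all local operations and classical communication (LOCC).

Work after Ref. [2] has added decoherence to the search [4], optimized bipartite and multipartite circuits [5, 6], and distilled GHZ states with stabilizer codes [7, 8]. The strongest asymptotic guarantee we know of comes from running the codes of Ref. [3] on each edge of a tree and fusing the results. This has $n-1$ in place of $n/2$ in Eq. (1). For perfect pairs, the deterministic GHZ yield is given by spanning-tree packing [9, 10], and the stochastic yield by the minimum cut [11]. Theorem 8 is an analogue of the latter result for the infidelity obtained from noisy pairs.

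Noisy networks of growing size were studied in Refs. [12–14]. In particular, Lledó, Palazuelos and de Vicente [13] showed that a maximum degree of $o(\log n)$ leads to biseparability. Our lower bound combines a decomposition into perfect and separable links, as used there, with the operator inequalities behind Regula's bounds on probabilistic distillation [15]. Our protocols borrow random hashing from Ref. [16]. Parity checks around loops were used against bit flips in Refs. [17, 18].

Sections II and III give the notation and the elementary operations. Section IV proves limits on the earlier approaches. Section V presents the new protocols, and Section VI evaluates them and proves the LOCC lower bounds. We conclude in Section VII.

## II. Bell diagonal states and error weights

A *link* consists of all the pairs shared by two parties. The exception is a ring of two parties, which we regard as having two links. We label Pauli operators on $s$ qubits, up to phase, by vectors in $\mathbb F_2^{2s}$, and write $\omega$ for the symplectic form. A Bell diagonal state of a link with $s$ pairs is a probability distribution $p$ of Pauli errors $\xi\in\mathbb F_2^{2s}$. Pauli twirling brings any state to this form and preserves its fidelity $f=p(0)$. Different links are independent.

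We call $w(\xi)=p(\xi)/p(0)$ the *odds* of $\xi$. For isotropic pairs of fidelity $F\in(1/2,1)$,

$$
w(\xi)=x^{|\xi|},\qquad x=\frac{1-F}{3F},
$$

where the weight $|\xi|$ is the number of faulty pairs.

As in Ref. [2], $k$ counts the pairs that enter a successful run, and $F_{\rm GHZ}$ is the fidelity with $(|0\rangle^{\otimes n}+|1\rangle^{\otimes n})/\sqrt2$ conditioned on success. A *stabilizer protocol* is an LOCC protocol whose quantum operations are preparations of $|0\rangle$, Clifford gates, Pauli measurements and discarding.

The protocols we construct always accept perfect inputs and turn them into a perfect GHZ state. Call an error *harmful* if it can be accepted with a different output. The success probability is at least the probability of no error. Hence, for every $\gamma\ge1$,

$$
1-F_{\rm GHZ}\le\sum_{\xi\ \rm harmful}w(\xi)\le\Big(\sum_{\xi\ \rm harmful}w(\xi)^{1/\gamma}\Big)^{\gamma}. \tag{2}
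$$

The second inequality is the usual expurgation device of coding theory. For a given $\gamma$, we define the *strength* of a link as

$$
\Lambda=2^s\Big/\sum_\xi w(\xi)^{1/\gamma}.
$$

For $\gamma=1$ this is $\Lambda=2^sf$. For isotropic pairs it is $[2/(1+3x^{1/\gamma})]^s$.

Let $F_0\approx0.8107$ be the hashing threshold, and let $x_0=(1-F_0)/(3F_0)$. The equation defining $F_0$ can be written as $\log(2F_0)=(1-F_0)\log(1/x_0)$. For isotropic pairs we always take $\gamma=\max\{1,\log x/\log x_0\}$. Then

$$
\Lambda^\gamma=2^{sE(F)},\qquad
E(F)=\begin{cases}\log(2F),&F\le F_0,\\[2pt](1-F_0)\log(1/x),&F\ge F_0.\end{cases} \tag{3}
$$

## III. Operations on noisy Bell pairs

### A. Link checks

The two ends of a link apply Clifford unitaries $U$ and $U^*$. They measure $s-K$ pairs in the $Z$ basis and accept if their outcomes agree. This leaves $K$ pairs with a residual error $\eta\in\mathbb F_2^{2K}$. Equivalently, they choose a stabilizer group $S$ with $s-K$ generators, accept when $\xi\in S^\perp$, and keep the error $\eta=\xi+S$.

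**Lemma 1.** *Let $\Lambda\ge1$ and let $U$ be uniformly random. For each $\eta$, the expected sum of $w(\xi)^{1/\gamma}$ over the nonzero errors that are accepted with residual error $\eta$ is at most $2^{-K}/\Lambda$.*

*Proof.* The unitary maps a nonzero error to a uniformly random nonzero vector. There are $2^{s-K}$ vectors that pass the check and leave $\eta$. Put $\Sigma=2^s/\Lambda\le4^s$. The expectation is at most

$$
2^{s-K}\frac{\Sigma-1}{4^s-1}\le2^{s-K}\frac{\Sigma}{4^s}=\frac{2^{-K}}{\Lambda}.\qquad\square
$$

### B. Ring checks

Arrange the parties in a ring, with $K\ge1$ pairs on each link, labelled $1,\dots,K$. Every party holds two qubits with each label and proceeds as follows.

1. For each label $2,\dots,K$, it measures $XX$ and $ZZ$ on its two qubits.
2. For label 1, it measures only $ZZ$, by applying a CNOT and measuring the target. It keeps the control.

The parties accept if, for each of these $2K-1$ measurements, the product of the outcomes around the ring is $+1$.

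Each such product is also a product of Bell stabilizers, one from every link. Let $z$ denote a phase flip on pair 1. The errors $\eta_e$ on the links $e$ are then accepted exactly when

$$
\sum_e\eta_e\in\{0,z\}. \tag{4}
$$

If all $\eta_e$ vanish, the parities measured on label 1 leave an equal superposition of two complementary bit strings. Known bit flips turn it into the GHZ state.

An error confined to one link passes only if it equals $z$. Any other error must be cancelled by an error on another link.

## IV. Limits of existing GHZ distillation protocols

Fixing all outcomes and random choices of an LOCC protocol gives a *branch*, in which each party applies one Kraus operator. The output is a mixture over accepted branches. It therefore suffices to prove lower bounds on the infidelity branch by branch. In this section all pairs are isotropic.

**Lemma 2.** *Suppose that one party's Kraus operator $M$ satisfies $ML=PM$ up to a phase. Here $L$ is a Pauli operator of weight $d$ on its input qubits, and $P\ne I$ is a Pauli operator on its output qubit. Then the branch has infidelity at least $x^d/2$.*

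*Proof.* The input satisfies $\rho\ge x^dL\rho L$, so the output satisfies $\rho_{\rm out}\ge x^dP\rho_{\rm out}P$. The state $P|{\rm GHZ}\rangle$ is orthogonal to $|{\rm GHZ}\rangle$. Hence $1-F_{\rm GHZ}\ge x^dF_{\rm GHZ}$. $\square$

The dynamic programs of Ref. [2] produce binary trees of operations. Each operation either fuses two states or consumes one to measure a stabilizer of the other.

**Proposition 3.** *Every protocol in this search space has*

$$
1-F_{\rm GHZ}\ge\tfrac12\,x^{(2k/n)^{2/3}}.
$$

*Proof.* Some party $v$ takes part in $m\le2k/n$ pairs. Suppose that both inputs of an operation involve $v$. Then $v$ merges two qubits into one by measuring $Q\otimes Q'$, with $Q,Q'\ne I$. The measured operator is $Z\otimes Z$ for a fusion and $P_v\otimes X$ for a measurement of the stabilizer $\bigotimes_uP_u$. In every other operation, $v$ applies at most a Pauli correction.

Consider an intermediate qubit of $v$ and the input qubits of $v$ from which it was made. Let $d_P$ be the least weight of a Pauli operator on these inputs that changes no outcome and acts as $P$ on the intermediate qubit. We claim that $\sqrt{d_Xd_Yd_Z}$ is subadditive under merging.

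Let the two qubits have triples $(a,b,c)$ and $(a',b',c')$. These belong to the Pauli operators $(Q,B,C)$ and $(Q',B',C')$, ordered so that $b\le c$ and $b'\le c'$. Each of the three sets

$$
\{Q\otimes I,\ I\otimes Q'\},\quad\{B\otimes B',\ C\otimes C'\},\quad\{B\otimes C',\ C\otimes B'\}
$$

commutes with the measurement and implements a different nontrivial Pauli operator on the merged qubit. The new triple is therefore at most $(\min(a,a'),\,b+b',\,c+b')$.

By symmetry, assume $c/b\le c'/b'$. Put $r=\sqrt{c/b}\ge1$ and $u=\sqrt{bc}+\sqrt{b'c'}$. Then $b+b'\le u/r$ and $c+b'\le ru$. The new value of $\sqrt{d_Xd_Yd_Z}$ is at most

$$
u\sqrt{\min(a,a')}\le\sqrt{abc}+\sqrt{a'b'c'},
$$

which proves the claim. An input qubit has value 1, so the output qubit has value at most $m$. Some $d_P$ is then at most $m^{2/3}$, and Lemma 2 applies. $\square$

Even an exact optimization over this space thus needs $k=\Omega(n\log^{3/2}(1/\delta))$. Distance recursions for binary-tree codes were studied in Ref. [19].

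General stabilizer codes escape this bound, but they are limited by the smallest cut of the network.

**Proposition 4.** *If some cut of the network is crossed by only $m$ pairs, every stabilizer protocol has $1-F_{\rm GHZ}\ge\frac12x^{m/3+3}$.*

*Proof.* Merge the parties on each side of the cut, and let each side simulate its internal pairs. Local CNOTs and discarding turn the output into a Bell pair without lowering the fidelity. Treat discarded qubits as measured.

In each branch, one side applies a stabilizer Kraus operator from $m$ qubits to one. If this operator has rank one, the output is separable and has fidelity at most $1/2$. Otherwise it projects onto an $[[m,1,d]]$ stabilizer code and decodes. Rains proved that any such code corrects at most $\lfloor(m+1)/6\rfloor$ errors [20], so $d\le m/3+3$. Now apply Lemma 2 to a logical operator of weight $d$. $\square$

If the links form a tree, there is a cut with $m\le k/(n-1)$. This holds whether distillation comes before or after fusion. In a ring with equal links, every cut has at least $2k/n$ pairs.

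## V. Protocols to optimize GHZ generation

### A. Ring protocol

The ring protocol performs a link check on each link, followed by one ring check.

**Theorem 5.** *On a ring of $n\ge2$ links, each with $s$ pairs and strength $\Lambda$, there is a stabilizer protocol with*

$$
1-F_{\rm GHZ}\le(2n/\Lambda)^{2\gamma}.
$$

*For $k=ns$ isotropic pairs, this bound is $(2n)^{2\gamma}\,2^{-2kE(F)/n}$.*

*Proof.* We may assume $\Lambda\ge n$, since the bound is otherwise trivial. Choose the integer $K$ such that $u=n2^K/\Lambda$ lies in $(1,2]$. Because $n\le\Lambda\le2^s$, we have $1\le K\le s$. Choose the link checks independently at random.

A harmful error is nonzero on some nonempty set $T$ of links. There are $2\cdot4^{K(|T|-1)}$ tuples $(\eta_e)_{e\in T}$ that satisfy Eq. (4). Lemma 1 and independence give

$$
\mathbb E\sum_{\xi\ \rm harmful}w(\xi)^{1/\gamma}
\le2\cdot4^{-K}\sum_{T\ne\emptyset}\Big(\frac{2^K}{\Lambda}\Big)^{|T|}
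\le\frac{2n^2}{\Lambda^2}\,\frac{\exp(u)-1}{u^2}
\le\frac{4n^2}{\Lambda^2}.
$$

Some choice of link checks does at least as well as the average. Apply Eq. (2) to that choice. $\square$

### B. Randomized checks for an arbitrary network

On a general network we replace the ring check by random stabilizers that every party can measure locally. Their analysis needs a rank inequality.

Let $A_1,\dots,A_n$ be matrices of the same size. Write $q$ for the dimension of the span of the columns of all the differences $A_u-A_v$. Write $t$ for the corresponding dimension for rows.

**Lemma 6.** *Suppose that nonnegative integer weights $K_e$ give every cut a total weight of at least $\kappa\ge1$. Then*

$$
2\sum_{e=uv}K_e\operatorname{rk}(A_u-A_v)\ge\kappa(q+t).
$$

*Proof.* Replace each link by $2K_e$ parallel edges. We show that the ranks of the edges sum to at least $\kappa(q+t)$ in every $2\kappa$-edge-connected multigraph with even degrees. We use induction on the number of vertices. The case of one vertex is trivial.

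Lovász's splitting-off theorem [21] states the following. Let $v$ have even degree, and let any two other vertices be joined by at least $h\ge2$ edge-disjoint paths. Then the edges at $v$ can be paired so that replacing each pair $uv,vw$ by $uw$, and deleting $v$, leaves an $h$-edge-connected multigraph. Apply this with $h=2\kappa$ and delete any loops. The degrees stay even, and at least $\kappa$ pairs have been replaced.

Suppose that removing $A_v$ lowers $q$ and $t$ by $\Delta q$ and $\Delta t$. For a replaced pair, put $B=A_u-A_v$ and $C=A_v-A_w$. The Frobenius rank inequality, applied to the product of $(I\ \ I)$, $\operatorname{diag}(B,C)$ and $(I\ \ I)^T$, gives

$$
\operatorname{rk}B+\operatorname{rk}C+\operatorname{rk}(B+C)\ge\operatorname{rk}(B\ \ C)+\operatorname{rk}\binom BC.
$$

The columns of $B+C$ lie in the column span for the remaining vertices. The columns of $B$ add $\Delta q$ dimensions to that span. Hence $\operatorname{rk}(B\ \ C)\ge\operatorname{rk}(B+C)+\Delta q$. The same argument applies to rows, so

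$$
\operatorname{rk}B+\operatorname{rk}C\ge\operatorname{rk}(A_u-A_w)+\Delta q+\Delta t.
$$

Splitting off $v$ therefore lowers the sum of the ranks by at least $\kappa(\Delta q+\Delta t)$. This completes the induction. $\square$

For the rest of this section, implied constants depend only on $n$.

**Lemma 7.** *Let link $e$ hold $K_e$ pairs, and let every cut be crossed by at least $\kappa$ pairs, where $\kappa$ exceeds a constant depending on $n$. There is a random stabilizer protocol with two properties. It turns perfect pairs into a GHZ state with certainty. It accepts each fixed error $\eta\ne0$ with probability $O(2^{-\kappa})$.*

*Proof.* Let $V=\bigoplus_e\mathbb F_2^{2K_e}$ and $N=\dim V$. For $c\in V$, let $c^{(v)}$ agree with $c$ on the links at $v$ and vanish elsewhere. Define $\omega_v(c,c')=\omega(c^{(v)},c')$. Every link has two ends, so

$$
\sum_v\omega_v=0. \tag{5}
$$

The vector $c^{(v)}$ labels a Pauli operator of party $v$. The product of these operators over all $v$ stabilizes the perfect pairs, up to a known sign. An error $\eta$ flips that sign exactly when $\omega(c,\eta)=1$.

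Call $c=(c_1,\dots,c_j)$ a *$j$-system* if $\omega_v(c_i,c_l)=0$ for all $v,i,l$. We view it as a linear map $\mathbb F_2^j\to V$. For $a=(a_1,\dots,a_n)$ with $a_v\in\mathbb F_2^j$ and $a_n=0$, put

$$
\Psi_c(a)=\sum_vc(a_v)^{(v)}.
$$

On the link $uv$, this vector agrees with $c(a_u+a_v)$. By Eq. (5), the vectors that extend $c$ to a $(j+1)$-system form the space $(\operatorname{im}\Psi_c)^\perp$. Call $c$ *regular* if $\Psi_c$ is injective. Regularity passes to prefixes and is preserved by a change of basis of $\mathbb F_2^j$.

Start with the empty system. While the system is regular, append a uniformly random extension. Any $j$-system whose first $j-1$ vectors are regular is produced with the same probability,

$$
\pi_j=\prod_{i=0}^{j-1}2^{-N+(n-1)i}.
$$

No other $j$-system is produced.

*Step 1: the process runs for almost $\kappa$ steps.* Suppose that regularity first fails at step $j\le\kappa$, and let $t=\dim\ker\Psi_c$. The prefix is regular, so a kernel element is determined by the last coordinates of $a_1,\dots,a_{n-1}$. Thus $1\le t<n$.

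A basis of the kernel gives $j\times t$ matrices $A_v$, with $A_n=0$. Their rows span $t$ dimensions, and their columns span $q$ dimensions, where $1\le q\le n^2$. For given $q$ and $t$ there are $O(2^{jq})$ such families: choose a basis of the column span, and then $O(1)$ binary coefficients.

Fix one family, and count the $j$-systems with exactly this kernel. A change of basis does not affect the count, so assume that the columns lie in the first $q$ coordinates. On the link $uv$, the map $c$ must vanish on the columns of $A_u+A_v$. By Lemma 6, there are at most $2^{Nq-\kappa(q+t)}$ choices for $c_1,\dots,c_q$.

Each prefix of length $i\ge q$ has a kernel of dimension exactly $t$, so it has $2^{N-(n-1)i+t}$ extensions. Multiplying these counts by $\pi_j$ bounds the probability of this kernel by $O(2^{jt-\kappa(q+t)})$. Summing over families, the probability of failing at step $j$ is at most

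$$
\sum_{q=1}^{n^2}\sum_{t=1}^{n-1}O\big(2^{(j-\kappa)(q+t)}\big)=O(4^{j-\kappa}).
$$

We can therefore choose $J=\kappa-O(1)$, with $n\le J\le\kappa$, such that a regular $J$-system is produced with probability at least $1/2$.

*Step 2: errors are detected.* Put $j=J-n+1$, and call $c_1,\dots,c_j$ the *checks*. In this step $c$ denotes the system of checks. Fix $\eta\ne0$. We first bound the probability that $c$ is regular and $\eta\in\operatorname{im}\Psi_c$.

Fix $a\ne0$ whose entries span $q<n$ dimensions. There are $O(2^{jq})$ such $a$. All regular systems are equally likely, so we may again change basis and place the entries in the first $q$ coordinates. The equation $\Psi_c(a)=\eta$ then involves only $c_1,\dots,c_q$. By Lemma 6 with $t=1$, it has at most $2^{Nq-\kappa(q+1)}$ solutions. Each occurs with probability at most $\pi_q=O(2^{-Nq})$. Summing over $a$ gives

$$
\sum_{q=1}^{n-1}O\big(2^{jq-\kappa(q+1)}\big)=O(2^{-\kappa}).
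$$

If $\eta\notin\operatorname{im}\Psi_c$, then $\eta$ also lies outside the image for every prefix. Given any such prefix, $\omega(\cdot,\eta)$ is a nonzero functional on the space of extensions. The next check therefore misses $\eta$ with probability $1/2$.

Now condition on obtaining a regular $J$-system, which at most doubles any probability. All checks miss $\eta$ with probability at most $2\,[2^{-j}+O(2^{-\kappa})]=O(2^{-\kappa})$.

*Step 3: a GHZ state remains.* Denote the last $n-1$ vectors of the $J$-system by $g_1,\dots,g_{n-1}$. By regularity, there is $h\in V$ with

$$
\omega_v(c_i,h)=0,\qquad\omega_v(g_u,h)=\delta_{uv}\qquad(i\le j;\ u,v<n).
$$

Equation (5) then gives $\omega_n(c_i,h)=0$ and $\omega_n(g_u,h)=1$.

Every party measures its parts of the checks. The parties accept if each check has the sign that it has on perfect pairs. In addition, party $v<n$ measures $g_u^{(v)}$ for all $u\ne v$, and party $n$ measures $(g_u+g_1)^{(n)}$ for all $u$. All these measurements commute.

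Define the output qubit of party $v$ by $X_v=h^{(v)}$, together with $Z_v=g_v^{(v)}$ for $v<n$ and $Z_n=g_1^{(n)}$. The operators $X_v$ and $Z_v$ anticommute with each other and commute with everything measured.

For perfect inputs, the stabilizer labelled by $h$ fixes $X_1\cdots X_n$, and the one labelled by $g_v$ fixes $Z_vZ_n$. Their signs are known from the outcomes. After Pauli corrections, the output is the GHZ state. $\square$

**Theorem 8.** *On any network, give link $e$ the weight $\max\{0,\log\Lambda_e\}$, and let $\lambda$ be the minimum weight of a cut. There is a stabilizer protocol with*

$$
1-F_{\rm GHZ}\le(C_n2^{-\lambda})^\gamma,
$$

*where $C_n$ depends only on $n$. In particular, if all pairs are isotropic and every cut is crossed by at least $m$ of them, then $1-F_{\rm GHZ}\le C_n^\gamma\,2^{-mE(F)}$.*

*Proof.* Discard the links with $\Lambda_e<2$. On each other link, perform an independent random link check with $K_e=\lfloor\log\Lambda_e\rfloor$. The minimum cut of the weights $K_e$ is $\kappa\ge\lambda-n^2$. If $\kappa$ is too small for Lemma 7, the claim is trivial for large enough $C_n$. Otherwise, continue with the protocol of that lemma.

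By Lemma 1, the expected sum of $w^{1/\gamma}$ over all errors accepted on link $e$ is at most $1+2^{K_e}/\Lambda_e\le2$. A harmful error leaves a nonzero residual error $\eta$. Lemma 7 therefore gives

$$
\mathbb E\sum_{\xi\ \rm harmful}w(\xi)^{1/\gamma}\le2^{n^2}\,O(2^{-\kappa})=O(2^{-\lambda}).
$$

Fix a choice that does at least as well as the average, and apply Eq. (2). $\square$

## VI. Results

### A. Comparison with existing protocols for 8 parties

We give an explicit ring protocol for $(n,k)=(8,80)$, with ten pairs on each link.

Let $S_5$ be the stabilizer group of the five-qubit code, generated by the cyclic shifts of $XZZXI$. Its logical operators are $X^{\otimes5}$ and $Z^{\otimes5}$. The 64 cosets of $S_5$ have the following weight enumerators.

| Coset | Number | Enumerator |
|---|---|---|
| $S_5$ | 1 | $a=1+15x^4$ |
| Nontrivial logical operator | 3 | $b=10x^3+6x^5$ |
| Single-qubit error | 15 | $c=x+4x^3+8x^4+3x^5$ |
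| Single-qubit error times a nontrivial logical operator | 45 | $d=2x^2+4x^3+6x^4+4x^5$ |

Split each link into two blocks of five pairs, and mark the second block with primes. Let $R$ consist of the elements of $S_5\times S_5$ that commute with $Y_1X'_1$ and $Z_1X'_2$. Let $S$ be generated by $R$ and $X^{\otimes10}$. It has seven independent generators. The protocol is as follows.

1. Perform the link check $S$ on every link. Decode the remaining three pairs so that $z=Z^{\otimes10}$ becomes the phase flip on pair 1.
2. Independently on each link, apply $U\otimes U^*$, where $U$ is a uniformly random three-qubit Clifford unitary that fixes $z$.
3. Perform the ring check.

*Errors that pass step 1.* The operator $X_1X_2Z_4$ lies in $S_5^\perp$. Hence $R^\perp$ consists of the four cosets of $S_5^\perp\times S_5^\perp$ represented by

$$
I,\qquad Y_1X'_1,\qquad Z_1X'_2,\qquad X_1Z'_4.
$$

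Modulo $S_5\times S_5$, an error in $R^\perp$ is one of these representatives times a pair $(L,L')$ of logical operators. Given the representative, the product $LL'$ determines the commutation with $X^{\otimes10}$ and with $z$.

For the representative $I$, acceptance requires $LL'\in\{I,X\}$. The other three representatives anticommute with $X^{\otimes10}$, so acceptance requires $LL'\in\{Y,Z\}$. In each case, exactly one of the two choices commutes with $z$. The nonzero accepted errors that commute and anticommute with $z$ therefore have total odds

$$
W_0=a^2+3b^2+6d(c+d)-1,\qquad W_1=2b(a+b)+6d(c+d),
$$

respectively. Both start at order $x^3$, so $S^\perp$ has no element of weight one or two.

The 128 elements of $z+S$ have logical type $(Z,Z)$ or $(Y,Y)$, and so have weight 6, 8 or 10. Since $S^\perp$ has minimum weight three, any two positions of a uniformly random element of $z+S$ are independent and uniform. Its weight thus has mean $15/2$ and variance $15/8$. These moments fix the total odds of the coset:

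$$
W_z=50x^6+60x^8+18x^{10}.
$$

*Errors that pass step 3.* By Witt's extension theorem, step 2 spreads a residual error uniformly over its orbit. Modulo $z$, there are 16 classes that anticommute with $z$, and 15 nonzero classes that commute with it.

Sort the accepted errors by the number of links with a nonzero residual error. On each link, the errors in $S$ have total odds at least one, so normalizing by them only lowers the bound. With $W=W_0+W_1$, Eq. (4) gives

$$
1-F_{\rm GHZ}\le8W_z+28\Big(W_z^2+\frac{W_0^2}{15}+\frac{W_1^2}{16}\Big)+\sum_{i=3}^8\binom8iW^i. \tag{6}
$$

At $F=0.9$ we have $x=1/27$, and

$$
W_z<1.30\times10^{-7},\qquad W_0<7.72\times10^{-4},\qquad W_1<1.732\times10^{-3}.
$$

The three terms of Eq. (6) are below $1.04\times10^{-6}$, $6.37\times10^{-6}$ and $0.89\times10^{-6}$. Hence

$$
1-F_{\rm GHZ}\le8.3\times10^{-6}.
$$

This is more than 50 times smaller than the value $4.35\times10^{-4}$ of Ref. [2].

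A stronger baseline is to distill seven links with the $[[11,1,5]]$ code [22] and fuse them. That code has 198 logical operators of weight five, which gives an infidelity of about $7\cdot198\,x^5\approx9.7\times10^{-5}$ from 77 pairs. The three spare pairs cannot raise the order, because any tree still has a link with at most 11 pairs, and no code of that length or less encodes a qubit with distance six [22]. Equation (6) is of order $x^6$.

Each link check succeeds with probability at least $0.9^{10}>0.34$ and can be repeated on its own. The ring check then succeeds with probability at least $(1+W)^{-8}>0.98$.

### B. Optimality on a given network

We now bound all LOCC protocols. Consider a multigraph whose edge $e$ carries a $D_e\times D_e$ isotropic state of fidelity $f_e$. Put

$$
y_e=\min\Big\{1,\ \frac{1-f_e}{f_e(D_e-1)}\Big\}.
$$

**Theorem 9.** *Delete each edge $e$ independently with probability $y_e$. Every postselected LOCC protocol satisfies*

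$$
1-F_{\rm GHZ}\ge\tfrac12\Pr[\text{the remaining graph is disconnected}].
$$

*Proof.* Let $\Phi_e$ be the projector onto the maximally entangled state. Isotropic states of fidelity at most $1/D_e$ are separable [23]. In particular,

$$
\sigma_e=\Phi_e+\frac{I-\Phi_e}{D_e+1}
$$

is separable, and $\sigma_e\ge\Phi_e$. Edges with $y_e=1$ are separable and can be prepared by LOCC, so we omit them. The state on any other edge is proportional to $y_e\sigma_e+(1-y_e)\Phi_e$.

The input is thus proportional to the average of $\sigma_T\otimes\Phi_{T^c}$ over the random deleted set $T$. Let $\alpha(T)$ be the trace of the accepted output for this operator. The function $\alpha$ is increasing in $T$, because $\sigma_e\ge\Phi_e$.

Let $\chi(T)$ be the indicator that deleting $T$ disconnects the graph. It is also increasing. When $\chi(T)=1$, the output is separable across a cut, and its GHZ fidelity is at most $1/2$. Harris's inequality [24] states that increasing functions of independent bits are nonnegatively correlated. Therefore

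$$
1-F_{\rm GHZ}\ge\frac{\mathbb E[\alpha\chi]}{2\,\mathbb E[\alpha]}\ge\frac12\,\mathbb E[\chi].\qquad\square
$$

**Corollary 10.** *Suppose that each link is one isotropic state, with $D_e=2^{s_e}$ and $f_e\le1/2$. Let $\lambda$ be the minimum cut for the weights $\max\{0,\log(D_ef_e)\}$. The optimal LOCC infidelity lies between $2^{-1-n^2/4}\,2^{-\lambda}$ and $C_n2^{-\lambda}$.*

*Proof.* The upper bound is Theorem 8 with $\gamma=1$. For the lower bound, consider in Theorem 9 the event that all edges of a minimum cut are deleted. The cut has at most $n^2/4$ edges, and $y_e\ge\frac12\min\{1,1/(D_ef_e)\}$. $\square$

Up to the constant, no better guarantee than Theorem 8 can thus be given in terms of the dimensions and fidelities of such links.

### C. Results for any number of parties

We return to $k$ isotropic qubit pairs that can be placed freely. Let $\varepsilon(n,k)$ be the infimum of the infidelity over all postselected LOCC protocols. The placement of the pairs may be adaptive.

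**Theorem 11.** *Let $n\ge2$, $m=2k/n$ and $y=(1-F)/F$. Then*

$$
\tfrac12\Big[1-(1-y^m)^{n/2}\Big]\le\varepsilon(n,k)\le n\,m^{2\gamma}\,2^{-(m-4)E(F)},
$$

*where the upper bound holds for $m\ge4$ and is achieved by a stabilizer protocol. Consequently Eq. (1) holds, and for each fixed $F\in(1/2,1)$,*

$$
k(n,\delta)=\Theta\big(n\log(n/\delta)\big)
$$

*uniformly in $n\ge2$ and $\delta\le1/4$.*

*Proof.* For the lower bound, note that each branch fixes a multigraph with at most $k$ edges. The proof of Theorem 9 applies to that branch, with $y_e=y$. A party of degree $m_v$ is isolated by the deletions with probability $y^{m_v}$.

Finner's inequality [25] states that if each of a set of independent variables affects at most two events, the probability that all the events occur is at most the product of the square roots of their probabilities. Each edge affects two parties, so

$$
\Pr[\text{connected}]\le\prod_v(1-y^{m_v})^{1/2}\le(1-y^m)^{n/2}.
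$$

The last step uses $\sum_vm_v\le nm$ and the fact that $\log(1-y^u)$ is concave and increasing in $u$. This proves the lower bound.

For the upper bound, put $s=\lfloor k/n\rfloor-1\ge1$. Cover the parties by a chain of $r=\lceil(n-1)/s\rceil$ rings. Each ring has between 2 and $s+1$ parties, and each new ring shares exactly one party with the earlier ones. There are $n-1+r$ links. With $s$ pairs on each, we use at most $n(s+1)\le k$ pairs.

Apply Theorem 5 to every ring, and fuse the resulting GHZ states at the shared parties. By the union bound, the infidelity is at most

$$
r\,(2s+2)^{2\gamma}\,2^{-2sE(F)}.
$$

The upper bound follows from $r\le n$ and $m-4\le2s\le m-2$.

Solving the upper bound for $m$ gives the right-hand side of Eq. (1). Conversely, if $\varepsilon(n,k)\le\delta\le1/4$, the lower bound gives

$$
\tfrac n2\,y^m\le-\ln(1-2\delta)\le3\delta,
$$

which is the left-hand side of Eq. (1). $\square$

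The roughly linear growth seen in Ref. [2] for $n\le8$ therefore does not continue. With $k=O(n)$ pairs, the best GHZ fidelity tends to $1/2$, which a product state already attains.

For fixed $n$, any improvement of our exponent $2E(F)/n$ per pair would also improve the two-party exponent $E(F)$. Indeed, some party holds at most $2k/n$ pairs, and merging the other parties gives a two-party protocol whose infidelity is no larger.

For $F\ge F_0$, Proposition 4 gives two further comparisons that no future code can overturn. First, no stabilizer protocol exceeds our exponent by more than a factor $1/[3(1-F_0)]<1.77$. Second, for $n\ge9$,

$$
\frac{2(1-F_0)}{n}>\frac1{3(n-1)},
$$

so our exponent is strictly larger than that of every stabilizer protocol whose links form a tree.

## VII. Conclusions

We determined, up to a factor that depends only on the input fidelity, how many isotropic Bell pairs are needed for a heralded GHZ state. Link checks followed by a ring check achieve the two-party error exponent at the cost of half a distillation per party. On an arbitrary network, random locally commuting checks achieve the same exponent across the minimum cut. The advantage is already large for eight parties and 80 pairs.

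For independent qubit pairs, the two constants in Eq. (1) do not coincide, and we have not determined the optimal one. That gap is present already for two parties. Like Ref. [2], we assume perfect gates and memories and count only the pairs in a successful run. The success probability of the asymptotic protocols can be exponentially small, and we have not optimized $C_n$. Whether small ring protocols keep their advantage under gate noise and decoherence remains open.

## References

[1] N. H. Nickerson, Y. Li and S. C. Benjamin, Nat. Commun. **4**, 1756 (2013).

[2] S. de Bone, R. Ouyang, K. Goodenough and D. Elkouss, *Protocols for creating and distilling multipartite GHZ states with Bell pairs*, arXiv:2010.12259.

[3] A. Ashikhmin, A. Barg, E. Knill and S. Litsyn, *Quantum error detection II: Bounds*, arXiv:quant-ph/9906131. Our $E(F)$ is their existence exponent at rate zero, taken relative to the probability of no error.

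[4] S. de Bone, P. Möller, C. E. Bradley, T. H. Taminiau and D. Elkouss, *Thresholds for the distributed surface code in the presence of memory decoherence*, arXiv:2401.10770.

[5] K. Goodenough *et al.*, *Near-term $n$ to $k$ distillation protocols using graph codes*, arXiv:2303.11465.

[6] M. Wang, G. Avis, K. Goodenough and S. Krastanov, *GHZ-preserving gates and optimized distillation circuits*, arXiv:2510.25854.

[7] N. Rengaswamy, A. Raina, N. Raveendran and B. Vasić, *Distilling GHZ states using stabilizer codes*, arXiv:2109.06248.

[8] T. M. Mahaffey, C. Cui, S. Guha and M. Y. Niu, *Distillation of N-qubit stabilizer states on a star network topology*, arXiv:2609.39916.

[9] S. Shekhar and D. Elkouss, *An entanglement monotone for GHZ distillation*, arXiv:2611.37558.

[10] M. Ishihara, W. Roga and M. Takeoka, *Fundamental limits of multipartite entanglement and common key distribution in quantum networks*, arXiv:2611.38674.

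[11] P. Vrana and M. Christandl, *Entanglement distillation from Greenberger–Horne–Zeilinger shares*, arXiv:1603.03964.

[12] P. Contreras-Tejada, C. Palazuelos and J. I. de Vicente, *Asymptotic survival of genuine multipartite entanglement in noisy quantum networks depends on the topology*, arXiv:2106.04634.

[13] F. Lledó, C. Palazuelos and J. I. de Vicente, *Asymptotic robustness of entanglement in noisy quantum networks and graph connectivity*, arXiv:2411.12548.

[14] A. Balmaseda and J. I. de Vicente, *Distillation of multipartite entangled states for arbitrary subsets of parties in noisy quantum networks of increasing size*, arXiv:2505.15676.

[15] B. Regula, Phys. Rev. Lett. **128**, 110505 (2022).

[16] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).

[17] S. Perseguers *et al.*, *One-shot entanglement generation over long distances in noisy quantum networks*, arXiv:0807.0208.

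[18] S. Broadfoot, U. Dorner and D. Jaksch, *Long distance entanglement generation in 2D networks*, arXiv:1008.3584.

[19] G. M. Sommers, D. A. Huse and M. J. Gullans, *Dynamically generated concatenated codes and their phase diagrams*, arXiv:2409.13801.

[20] E. M. Rains, IEEE Trans. Inf. Theory **45**, 2361 (1999).

[21] L. Lovász, *Combinatorial Problems and Exercises* (North-Holland, 1979), Problem 6.53.

[22] A. R. Calderbank, E. M. Rains, P. W. Shor and N. J. A. Sloane, IEEE Trans. Inf. Theory **44**, 1369 (1998).

[23] M. Horodecki and P. Horodecki, Phys. Rev. A **59**, 4206 (1999).

[24] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[25] H. Finner, Ann. Probab. **20**, 1893 (1992).
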